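\documentclass[leqno,12pt]{amsart}
\usepackage{amscd,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fG}{\mathfrak G}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[A short proof of the Mirkovi\'c--Vybornov theorem]
{Quiver varieties of type A and spaces of polynomials:
a short proof of the Mirkovi\'c--Vybornov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mirkovi\'c and Vybornov which
identifies quiver varieties of type A with resolved slices in closures of
conjugacy classes of matrices, and embeds them into Beilinson--Drinfeld
Grassmannians. We recover the spaces at the vertices of the quiver by
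intersecting a flag with the degree filtration of a space of polynomials.
This gives the isomorphism and its inverse explicitly, for all values of the
deformation parameter at once. The verification rests on a single identity.
\end{abstract}

\maketitle

\section{Introduction}

Mirkovi\'c and Vybornov \cite{MV07} proved that a Nakajima quiver variety of
type A has two other descriptions: by matrices in a transverse slice together
with a flag, and by chains of lattices. We prove their theorem by writing down
mutually inverse maps between the three descriptions.

When the framing is concentrated at the first vertex, the result goes back to
Kraft and Procesi \cite{KP}, Lusztig \cite{L81} and Nakajima \cite{N94}. For
general framing and Slodowy's slice, the comparison with matrices is Maffei's
theorem \cite{M}, conjectured in \cite{N94}. The proofs in \cite{M}, in
\cite{MV07} and in its revision \cite{MV22} pass to a larger quiver
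representation framed at one vertex. That representation is found by solving a
system of block equations by nested inductions, and the resulting map is shown
to be onto using properness, smoothness, connectedness and a dimension count.
Nakajima and Takayama \cite[\S7]{NT} reprove Maffei's theorem by a sequence of
Hanany--Witten transitions of bow varieties. One can also reach the affine
Grassmannian through the ADHM construction and equivariant bundles on
$\mathbb P^2$; see \cite{BF}, \cite{H} and Krylov's appendix to \cite{MV22}.

The proof below uses no auxiliary quiver, bow variety or moduli space of
bundles. It needs no information on smoothness, connectedness, normality or
dimension of quiver varieties, and it does not use the transversality of the
slice.

\subsection{The setup}
All varieties are complex. Intersections, images and preimages carry the
reduced structure.

Let $v,d\in\mathbb Z_{\ge0}^{n-1}$ and $c\in\C^{n-1}$. These data define a map
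of quiver varieties $\mathbf p:\fM(v,d)\to\fM_0(v,d)$, with image
$\fM_1(v,d)$. As in \cite{MV07}, we assume that $\fM(v,d)$ is nonempty. Put
$m=\sum d_j$ and $N=\sum jd_j$. In \ref{data} we attach to $v,d$ a composition
$a$ of $N$ and partitions $\lambda,\mu$ of $N$.

Let $T_\lambda\subset\mathfrak{gl}(N)$ be the Mirkovi\'c--Vybornov slice, and
let $\mathbf m$ be the Springer map from the cotangent bundle of the variety
of flags of type $a$ onto the nilpotent orbit closure $\overline\OO_\mu$. Let
$\GG$ be the affine Grassmannian of $G=GL(m)$. A coweight $\lambda$ gives a
point $L_\lambda\in\GG$ with $G(\C[[z]])$-orbit $\GG_\lambda$. We write
$L^{<0}G$ for the group of $g\in G(\C[z^{-1}])$ with $g(\infty)=1$, and
$\pi:\widetilde\GG\to\overline\GG_\mu$ for the convolution map of type $a$.

\subsection{Theorem}\label{undeformed}
{\it Let $c=0$. There is a commutative diagram whose horizontal arrows are
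isomorphisms:
\[
\begin{CD}
\fM(v,d) @>{\widetilde\phi}>> \mathbf m^{-1}(T_\lambda\cap\overline\OO_\mu)
@>{\widetilde\psi}>> \pi^{-1}(L^{<0}G\cdot L_\lambda\cap\overline\GG_\mu)\\
@V{\mathbf p}VV @V{\mathbf m}VV @V{\pi}VV\\
\fM_1(v,d) @>{\phi}>> T_\lambda\cap\overline\OO_\mu
@>{\psi}>> L^{<0}G\cdot L_\lambda\cap\overline\GG_\mu .
\end{CD}
\]
If $a_1\ge\dots\ge a_n$, then $\fM_1(v,d)=\fM_0(v,d)$.}

\smallskip
The main theorem \cite[5.3]{MV07} is stated with $\fM_1$, as here. The
introduction of \cite{MV07} writes $\fM_0$ instead, which can fail when $a$ is
not dominant; see \ref{dominance}.

\subsection{The deformation}
For general $c$ one replaces $\OO_\mu$ by a conjugacy class with eigenvalues
among the numbers $b_i=c_1+\dots+c_{i-1}$, and $\GG$ by a fiber of the
Beilinson--Drinfeld Grassmannian. This is Theorem \ref{main}. In the proof the
deformation amounts to using the polynomials $P_i=(z-b_1)\cdots(z-b_i)$ in
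place of the monomials $z^i$, so we treat all $c$ together.

\subsection{Quiver representations as spaces of polynomials}
Realize $\C^N$ as a space $H$ of vector-valued polynomials in $z$, and let
$H_i\subset H$ consist of those of degree $<i$. After transposition, a point
of the resolved slice is a block companion matrix $X$ acting on $H$, together
with a decreasing flag $K_\bullet$. The corresponding quiver representation is
\[
V_i=K_i\cap H_i .
\]
The arrow $V_i\to V_{i+1}$ is $X-b_{i+1}$, and the arrow $V_{i+1}\to V_i$ is
the remainder on division by $P_i$. The map from the framing to $V_i$ is
$P_i(X)$, and the map back is a component of the coefficient of $z^{i-1}$.
Read in the other direction, the same equations determine $X$ and $K_\bullet$
from the quiver data. Lemma \ref{identity} justifies both readings.

Several ingredients come from earlier work. For $d=(N,0,\dots,0)$ the
construction is that of \cite[\S7]{N94}. Our splitting
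$K_i\simeq V_i\oplus C_i$ is the counterpart of Maffei's enlarged spaces. The
idea of realizing stable representations as quotients, or dually as subspaces,
of a space built from the framing is Lusztig's \cite{L98}; see also
\cite{ST,Sh}. For $c=0$, complete flags, and under a further assumption, Im,
Lai and Wilbert \cite{ILW} solve Maffei's equations and describe the flag by
kernels of path maps. The transposes of our maps $\theta_i$ are maps of that
kind. The passage from matrices to lattices is that of \cite{L81,MV07}, and we
prove it with polynomial matrices, following Cautis and Kamnitzer
\cite[Theorem 3.2]{CK} and \cite{BDK}. What is new is the direct proof of the
Main Lemma \ref{mainlemma}.

\subsection{}
Sections \ref{quivers}, \ref{matrices} and \ref{lattices} introduce the three
kinds of varieties and prove the known facts about them that we need. We state
the theorem in Section \ref{results} and prove it in Sections \ref{prooflemma}
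and \ref{prooftheorem}.

Three standard results are quoted: the generators of the invariants of an
arbitrary quiver (\ref{invariants}), the rank conditions for nilpotent orbit
closures (\ref{ranks}), and the image of a convolution map (\ref{local}). The
last two serve only for the refinements at $c=0$. We use no result of
\cite{M,MV07,MV22}.

\section{Quiver varieties of type A}\label{quivers}

\subsection{Definitions}
Let $V_i=\C^{v_i}$ and $D_i=\C^{d_i}$ for $1\le i\le n-1$, and let
$V_i=D_i=0$ for all other integers $i$. A \emph{quadruple} $(x,y,p,q)$
consists of linear maps
\[
x_i:V_i\to V_{i+1},\quad y_i:V_{i+1}\to V_i,\quad
p_i:D_i\to V_i,\quad q_i:V_i\to D_i .
\]
(Our $y$ is the $\bar x$ of \cite{MV07}.) For $l\le j$ we put
$p_{j\to l}=y_l\cdots y_{j-1}p_j$ and $q_{l\to j}=q_jx_{j-1}\cdots x_l$. Let
$\Lambda$ be the variety of quadruples for which all the operators
\begin{equation}\label{moment}
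R_i=x_{i-1}y_{i-1}+p_iq_i-y_ix_i-c_i\in\End(V_i),\qquad 1\le i\le n-1,
\end{equation}
vanish. The group $G(V)=\prod GL(V_i)$ acts on $\Lambda$ by change of basis.

A \emph{subrepresentation} is a graded subspace of $V=\bigoplus V_i$ preserved
by $x$ and $y$. A point of $\Lambda$ is \emph{stable} if no proper
subrepresentation contains the image of $p$. It is \emph{costable} if no
nonzero subrepresentation lies in the kernel of $q$. These points form open
subsets $\Lambda^s$ and $\Lambda^{cs}$. Nakajima's varieties \cite{N98} are
the geometric quotient and the affine quotient
\[
\fM(v,d)=\Lambda^s/G(V),\qquad
\fM_0(v,d)=\operatorname{Spec}\C[\Lambda]^{G(V)} .
\]
The inclusion $\Lambda^s\subset\Lambda$ induces the map $\mathbf p$.

Transposition $\tau(x,y,p,q)=(y^t,x^t,q^t,p^t)$ replaces $R_i$ by $R_i^t$, so
it is an involution of $\Lambda$. It intertwines the actions of $g$ and
$(g^t)^{-1}$. Taking annihilators of subrepresentations shows that it
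exchanges $\Lambda^s$ and $\Lambda^{cs}$.

\subsection{Invariant polynomials}\label{invariants}
By a path we mean a composition of maps $x_i$ and $y_i$, possibly of length
zero. The $G(V)$-invariant polynomials on the space of all quadruples are
generated by the traces $\Tr w$ of closed paths $w$ and the matrix entries of
$q_kwp_j$ for paths $w:V_j\to V_k$. This holds for every quiver. It is the
framed form \cite[Theorem 1.3]{L98} of the theorem of Le Bruyn and Procesi
\cite{LP}. Since $G(V)$ is reductive, the restrictions of these functions
generate $\C[\Lambda]^{G(V)}$. The following refinement is stated in
\cite[2.2]{MV07}, after \cite{M}; we supply a proof.

\subsection{Lemma}\label{generators}
{\it The algebra $\C[\Lambda]^{G(V)}$ is generated by the entries of the
matrices $q_{l\to k}\,p_{j\to l}$, $1\le l\le\min(j,k)$.}

\begin{proof}
Let $\mathcal S$ be the subalgebra they generate. We show by induction on the
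length of $w$ that $\Tr w$ and the entries of $q_kwp_j$ lie in $\mathcal S$.
Length zero is clear. We allow paths through all integer vertices; those that
leave $[1,n-1]$ are zero.

Let $w=w'y_ix_iw''$ and $\hat w=w'x_{i-1}y_{i-1}w''$. On $\Lambda$ we have
\begin{align*}
q_k(w-\hat w)p_j&=(q_kw'p_i)(q_iw''p_j)-c_i\,q_kw'w''p_j,\\
\Tr(w-\hat w)&=\Tr(q_iw''w'p_i)-c_i\Tr(w'w'')
\qquad\text{if $w$ is closed.}
\end{align*}
The right sides involve only shorter paths. So in the vector space
$\C[\Lambda]/\mathcal S$ we may reorder the letters $x,y$ of $w$ at will.
Moving every $x$ to the left turns $q_kwp_j$ into some $q_{l\to k}p_{j\to l}$
or into zero. Likewise, all closed paths of length $2r>0$ at the vertex $i$
have the same trace $t_i$ modulo $\mathcal S$. Since
$\Tr(x^ry^r|_{V_i})=\Tr(y^rx^r|_{V_{i-r}})$, we get
$t_i=t_{i-r}=t_{i-2r}=\dots=0$.
\end{proof}

\section{Conjugacy classes of matrices and the slice}\label{matrices}

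In this section and the next, $a=(a_1,\dots,a_n)$ is any sequence of
nonnegative integers with sum $N$, and $b=(b_1,\dots,b_n)$ is any point of
$\C^n$. We put
\[
P_0=1,\qquad P_i=(z-b_1)\cdots(z-b_i),\qquad P=P_n .
\]

\subsection{Flags and conjugacy classes}
Let $\widetilde{\mathfrak g}$ be the variety of pairs $(Y,F)$, where
$Y\in\mathfrak{gl}(N)$ and $0=F_0\subset\dots\subset F_n=\C^N$ is a flag with
\[
\dim F_i/F_{i-1}=a_i,\qquad (Y-b_i)F_i\subset F_{i-1} .
\]
Put $\mathbf m(Y,F)=Y$. Note that $P(Y)=0$ for every such pair.

For $\varepsilon\in E=\{b_1,\dots,b_n\}$, let $\mu(\varepsilon)$ be the
partition with parts
\[
\mu_s(\varepsilon)=\#\{i \mid b_i=\varepsilon,\ a_i\ge s\},\qquad s\ge1 .
\]
Its dual is the decreasing rearrangement of $(a_i)_{b_i=\varepsilon}$. Let
$\OO$ be the conjugacy class whose Jordan blocks with eigenvalue $\varepsilon$
have sizes $\mu_s(\varepsilon)$. This is the class $\OO_{E,\widetilde\mu}$ of
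\cite{MV07}.

\subsubsection{Lemma}\label{image}
{\it The image of $\mathbf m$ is $\overline\OO$.}

\begin{proof}
The variety $\widetilde{\mathfrak g}$ is a bundle of affine spaces over a flag
variety, with base and fiber both of dimension $\sum_{i<j}a_ia_j$. The map
$\mathbf m$ is proper. Hence its image is closed, irreducible, invariant under
conjugation, and of dimension at most $N^2-\sum a_i^2$. This number is
$\dim\OO$, because the centralizer of an element of $\OO$ has dimension
$\sum a_i^2$. So it suffices to find one element of $\OO$ in the image.

Let $f_{s,i}$ be the product of the $z-b_l$ over all $l>i$ with $a_l\ge s$.
Multiplication by $z$ on $\bigoplus_{s\ge1}\C[z]/(f_{s,0})$ has the required
Jordan form. The subspaces $F_i=\bigoplus_s(f_{s,i})/(f_{s,0})$ form a flag
for it as above.
\end{proof}

In \cite{MV07} the variety $\widetilde{\mathfrak g}^{\,n,a,E,\widetilde\mu}$
is defined inside $\widetilde{\mathfrak g}$ by the condition
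$Y\in\overline\OO$. By the lemma the two varieties are equal.

\subsubsection{}\label{ranks}
If $b=0$, then $\OO$ is the nilpotent orbit $\OO_\mu$ with $\mu=\mu(0)$. Let
$\check\mu$ be the dual partition. By Gerstenhaber's theorem (see
\cite[\S1]{KP}), a matrix $Y$ lies in $\overline\OO_\mu$ if and only if
$\operatorname{rank}Y^i\le\sum_{l>i}\check\mu_l$ for all $i$.

\subsection{A space of polynomials}
Put $U=\bigoplus_jD_j$ and $D_{\ge i}=\bigoplus_{j\ge i}D_j$, and write
$D_{>i}=D_{\ge i+1}$. Let $\lambda$ be the partition with $d_j$ parts equal to
$j$. Its dual has parts $\check\lambda_i=\dim D_{\ge i}$. Define
\[
H=\bigoplus_{0\le k<j}z^kD_j\ \subset\ U[z],\qquad
H_i=\{h\in H\mid\deg h<i\}.
\]
We identify $H$ with $\C^N$ by its monomial basis. Since $P_{i-1}$ is monic of
degree $i-1$, we have
\begin{equation}\label{division}
H_i=H_{i-1}\oplus P_{i-1}D_{\ge i}.
\end{equation}
Consequently
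\begin{equation}\label{complement}
H=H_i\oplus C_i,\qquad\text{where}\quad C_i=\bigoplus_{l\ge i}P_lD_{>l},
\qquad\dim C_i=\sum_{l>i}\check\lambda_l .
\end{equation}
In particular $C_0=H$ and $C_n=0$.

\subsection{The slice}
Let $J\in\End(H)$ kill $U$ and send $z^ke$ to $z^{k-1}e$ for $k>0$. It is a
Jordan matrix of type $\lambda$. The slice $T_\lambda$ of \cite[3.3.1]{MV07}
consists of the matrices $J+f$ in which the only blocks of $f$ allowed to be
nonzero are
\[
z^{l-1}D_k\to z^{j-1}D_j,\qquad 1\le l\le\min(j,k).
\]
Put $\widetilde T=\mathbf m^{-1}(T_\lambda)$.

We will work with the transposes. Let $T'=\{Y^t\mid Y\in T_\lambda\}$. It
consists of all $X\in\End(H)$ such that, for every $j$ and $e\in D_j$,
\begin{equation}\label{companion}
X(z^ke)=z^{k+1}e\quad(0\le k<j-1),\qquad X(z^{j-1}e)\in H_j .
\end{equation}
Setting $X=Y^t$ and $K_i=F_i^\perp$ identifies $\widetilde T$ with the variety
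$\widetilde T'$ of pairs $(X,K)$ such that $X\in T'$,
\begin{equation}\label{flag}
H=K_0\supset K_1\supset\dots\supset K_n=0,\qquad
(X-b_{i+1})K_i\subset K_{i+1},
\end{equation}
and $\dim K_{i-1}/K_i=a_i$. Observe that \eqref{flag} implies
$P_i(X)H\subset K_i$.

Below, $P_le$ is the product of the polynomial $P_l$ and a vector $e\in U$,
whereas $P_l(X)e$ is the value of the operator $P_l(X)$ on the constant
polynomial $e\in H$.

\subsection{Lemma}\label{slice}
{\it
\begin{enumerate}
\item If $X\in T'$ and $e\in D_{>l}$, then $P_l(X)e=P_le$.
\item The map $X\mapsto(P_j(X)|_{D_j})_j$ is an isomorphism of affine spaces
from $T'$ to $\bigoplus_j\Hom(D_j,H_j)$.
\item If $X\in T'$ and $h\in H_i$, then $Xh\in H_{i+1}$. The coefficient of
$z^i$ in $Xh$ is the $D_{>i}$-component of the coefficient of $z^{i-1}$ in
$h$.
\end{enumerate}}

\begin{proof}
Part (1) follows from the first formula in \eqref{companion}. For $e\in D_j$
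we have $P_j(X)e=X(z^{j-1}e)+(P_j-z^j)e$. The last term lies in $H_j$ and does
not depend on $X$, which gives (2). For (3), take $h=z^ke$ with $e\in D_j$ and
$k<\min(i,j)$. If $j>i$, then $Xh=zh$. If $j\le i$, then
$Xh\in H_j\subset H_i$.
\end{proof}

\section{Beilinson--Drinfeld Grassmannians of type A}\label{lattices}

\subsection{Global picture}
Let $\LL_0=U[z]$. Let $\fG$ be the variety of $\C[z]$-modules $\LL$ with
\[
\LL_0\subset\LL\subset P^{-1}\LL_0,\qquad\dim\LL/\LL_0=N .
\]
It is closed in a Grassmannian of $P^{-1}\LL_0/\LL_0$. Let $\widetilde\fG$ be
the variety of chains of $\C[z]$-modules
$\LL_0\subset\LL_1\subset\dots\subset\LL_n\subset P^{-1}\LL_0$ with
\[
\dim\LL_i/\LL_{i-1}=a_i,\qquad(z-b_i)\LL_i\subset\LL_{i-1},
\]
and let $\pi:\widetilde\fG\to\fG$ send a chain to $\LL_n$. These are the
subvarieties $\fG_{N,b}(P)$ and $\widetilde\fG^{\,n,a}_b(P)$ of the
Beilinson--Drinfeld and convolution Grassmannians in \cite[4.2]{MV07}.

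Let $z^{\lambda}$ act on $D_j$ as $z^j$. We denote by $\WW_\lambda$ the set of
points of $\fG$ of the form $gz^{-\lambda}\LL_0$, where $g\in G(\C(z))$ is
regular at $\infty$ and $g(\infty)=1$.

\subsection{Local picture}\label{local}
The points of $\GG$ can be viewed as the $\C[z]$-modules lying between
$z^k\LL_0$ and $z^{-k}\LL_0$ for some $k$. This is compatible with the action
of $G(\C[z^{\pm1}])$, and $L_\lambda=z^{-\lambda}\LL_0$. If $b=0$, then $\fG$
is a closed subvariety of $\GG$. If moreover all $a_i\le m$, then
$\widetilde\fG$ is the convolution variety $\widetilde\GG$ of the coweights
$\omega_{a_i}=(1^{a_i},0^{m-a_i})$, whose sum is $\mu$. The convolution of
Schubert varieties maps onto the Schubert variety of the sum of the dominant
coweights (see \cite[\S2.1]{Z}). Thus $\pi(\widetilde\fG)=\overline\GG_\mu$.

\subsection{Proposition}\label{psi}
{\it The set $\WW_\lambda$ is locally closed in $\fG$, and there are
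isomorphisms
\[
\psi:\{Y\in T_\lambda\mid P(Y)=0\}\to\WW_\lambda,\qquad
\widetilde\psi:\widetilde T\to\pi^{-1}(\WW_\lambda)
\]
with $\pi\widetilde\psi=\psi\mathbf m$. If $b=0$, then
$\WW_\lambda=\fG\cap L^{<0}G\cdot L_\lambda$ and $\psi(J)=L_\lambda$.}

\begin{proof}
\emph{Dual lattices.} Extend the standard bilinear form on $U$ to $U(z)$, and
put $\LL^\vee=\{f\mid(f,\LL)\subset\C[z]\}$. Then
$(g\LL_0)^\vee=(g^t)^{-1}\LL_0$. The residue at $\infty$ pairs $\LL_0/P\LL_0$
perfectly with $P^{-1}\LL_0/\LL_0$, and $\LL^\vee/P\LL_0$ is the annihilator
of $\LL/\LL_0$. So duality identifies $\fG$ with the variety $\fG'$ of
submodules $M\subset U[z]$ of codimension $N$ containing $PU[z]$. It
identifies $\widetilde\fG$ with the variety of chains of submodules
\begin{equation}\label{chain}
U[z]=M_0\supset\dots\supset M_n,\quad
\dim M_{i-1}/M_i=a_i,\quad(z-b_i)M_{i-1}\subset M_i .
\end{equation}
It takes $\WW_\lambda$ to the set $\WW'$ of $M\in\fG'$ of the form
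$gz^\lambda U[z]$ with $g(\infty)=1$.

\emph{The isomorphisms.} The condition $U[z]=H\oplus M$ defines an open subset
of $\fG'$. On it, multiplication by $z$ on $U[z]/M\simeq H$ is an operator
$X_M$ depending regularly on $M$. Let $Z$ be the closed subset of this open
set where $X_M\in T'$.

Given $X\in T'$ with $P(X)=0$, define $\rho_X:U[z]\to H$ by
$\rho_X(z^ke)=X^ke$ for $e\in U$. This map intertwines $z$ with $X$, kills
$PU[z]$, and is the identity on $H$. Hence $M=\ker\rho_X$ lies in $Z$ and
$X_M=X$. Conversely, let $M\in Z$. Then $P(X_M)=0$. The projection onto $H$
along $M$ intertwines $z$ with $X_M$ and fixes $U$, so it equals $\rho_{X_M}$.

Thus $X\mapsto\ker\rho_X$ and $M\mapsto X_M$ are inverse morphisms between
$\{X\in T'\mid P(X)=0\}$ and $Z$. The formulas $M_i=\rho_X^{-1}(K_i)$ and
$K_i=\rho_X(M_i)$ lift them to inverse morphisms between $\widetilde T'$ and
the variety of chains \eqref{chain} with $M_n\in Z$. Undoing the duality and
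the transposition gives $\psi$ and $\widetilde\psi$, once we know that
$Z=\WW'$.

\emph{The inclusion $\WW'\subset Z$.} Let $M=gz^\lambda U[z]\in\WW'$. For
$e\in D_j$ and $k\ge j$, the element $z^kge\in M$ is a polynomial with leading
term $z^ke$. By induction on $i$, every polynomial of degree $<i$ is therefore
congruent modulo $M$ to an element of $H_i$. So $U[z]=H+M$, and the sum is
direct because $M$ has codimension $N$. Also $z^je\equiv z^je-z^jge$ has a
representative of degree $<j$, hence one in $H_j$. This says that $X_M\in T'$.

\emph{The inclusion $Z\subset\WW'$.} Let $M=\ker\rho_X\in Z$. Define a
polynomial matrix $A$ by $Ae=z^je-X^je$ for $e\in D_j$. Then
$AU[z]\subset M$. Since $X^je\in H_j$, we have $A=gz^\lambda$ with
$g\in1+z^{-1}\End(U)[z^{-1}]$. Hence $\det A$ is monic of degree $N$, so
$AU[z]$ has codimension $N$ and equals $M$.

Finally let $b=0$. Then $z^nU[z]\subset AU[z]$, so $\det A=z^N$ and
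$\det g=1$. Hence $g$ and $(g^t)^{-1}$ lie in $L^{<0}G$, which proves
$\WW_\lambda\subset L^{<0}G\cdot L_\lambda$. The inclusion
$\fG\cap L^{<0}G\cdot L_\lambda\subset\WW_\lambda$ holds by definition. For
$X=J^t$ we get $A=z^\lambda$, so $\psi(J)=L_\lambda$.
\end{proof}

\section{Main Results}\label{results}

\subsection{Combinatorial data}\label{data}
Given $v,d,c$, recall that $\lambda$ has $d_j$ parts equal to $j$ and that
$v_0=v_n=0$. For $1\le i\le n$ put
\[
a_i=\check\lambda_i+v_{i-1}-v_i,\qquad b_i=c_1+\dots+c_{i-1}.
\]
Let $\mu$ be the partition dual to the decreasing rearrangement of $a$. These
are the data of \cite[5.1]{MV07}, where $a_i$ is written as a telescoping sum.
By \eqref{complement},
\begin{equation}\label{dimension}
a_{i+1}+\dots+a_n=v_i+\dim C_i,\qquad 0\le i\le n .
\end{equation}

The top row of the diagram below is constructed without any assumption on $a$,
a variety of flags being empty if some $a_i<0$. So the nonemptiness of
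$\fM(v,d)$ implies that of $\widetilde\fG$. This forces $0\le a_i\le m$,
because $\LL_i/\LL_{i-1}$ is a quotient of $\LL_i/(z-b_i)\LL_i$. In particular
$\OO$ and $\GG_\mu$ are defined.

\subsection{Theorem}\label{main}
{\it For every $c$ there are isomorphisms $\phi,\widetilde\phi$ and locally
closed embeddings $\psi,\widetilde\psi$ forming a commutative diagram
\[
\begin{CD}
\fM(v,d) @>{\widetilde\phi}>{\simeq}> \widetilde T
@>{\widetilde\psi}>> \widetilde\fG\\
@V{\mathbf p}VV @V{\mathbf m}VV @V{\pi}VV\\
\fM_1(v,d) @>{\phi}>{\simeq}> T_\lambda\cap\overline\OO
@>{\psi}>> \fG .
\end{CD}
\]
The image of $\widetilde\psi$ is $\pi^{-1}(\WW_\lambda)$, and the image of
$\psi$ is $\WW_\lambda\cap\pi(\widetilde\fG)$.}

\subsection{Remarks}

\subsubsection{}
The first assertion is \cite[Theorem 5.3]{MV07}. That paper describes the
images only for $c=0$. A description for all $c$ was added in \cite{MV22}.

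\subsubsection{}
For $c=0$ the map $\phi$ is the one in \cite{MV07}, and it sends $0$ to $J$;
see \ref{affine}. Hence $\widetilde\psi\widetilde\phi$ identifies
$\mathbf p^{-1}(0)$ with $\pi^{-1}(L_\lambda)$. This is the identification
used in \cite[\S9]{MV07} for skew Howe duality.

\subsubsection{}\label{dominance}
One cannot always replace $\fM_1$ by $\fM_0$. Take $n=2$, $v=d=2$ and $c=0$.
Then $a=(0,2)$ and $\overline\OO_\mu=\{0\}$. But the matrix units $p=E_{22}$
and $q=E_{12}$ satisfy $pq=0$ and $qp\ne0$, so $\fM_0(v,d)$ is not a point.

\section{Proof of the Main Lemma}\label{prooflemma}

\subsection{Four equations}
We relate a quadruple $(x,y,p,q)$ to an operator $X\in T'$ by means of linear
maps $\alpha_i:V_i\to D_{\ge i}$ and $\theta_i:V_i\to H_i$. The equations, for
$1\le i\le n-1$, are
\begin{align}
\alpha_i&=q_i+\alpha_{i+1}x_i, \tag{A}\\
\theta_i&=\theta_{i-1}y_{i-1}+P_{i-1}\alpha_i, \tag{B}\\
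P_i(X)|_{D_i}&=\theta_ip_i, \tag{C}\\
(X-b_{i+1})\theta_i&=\theta_{i+1}x_i. \tag{D}
\end{align}
Since $V_0=V_n=0$, the maps $\theta_0,\theta_n,\alpha_n$ are zero. So (B) also
holds for $i=n$, and (D) also holds for $i=0$.

For any quadruple, (A), (B), (C) have exactly one solution
$(\alpha,\theta,X)$, and it depends polynomially on the quadruple. Indeed, (A)
and (B) give
\begin{equation}\label{theta}
\alpha_i=\sum_{k\ge i}q_{i\to k},\qquad
\theta_i=\sum_{l=1}^{i}P_{l-1}\,\alpha_l\,y_l\cdots y_{i-1},
\end{equation}
and then (C) determines $X$ by Lemma \ref{slice}(2). We put
\[
K_i=\theta_i(V_i)\oplus C_i\ \subset\ H,\qquad0\le i\le n .
\]
Acting on the quadruple by $g\in G(V)$ replaces $\theta_i$ by
$\theta_ig_i^{-1}$ and does not change $X$ or $K$.

The remaining equation (D) is controlled by the operators \eqref{moment}.

\subsection{Lemma}\label{identity}
{\it Assume {\rm(A), (B), (C)}, and put
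$\Delta_i=(X-b_{i+1})\theta_i-\theta_{i+1}x_i$. Then}
\[
\Delta_i-\Delta_{i-1}y_{i-1}=\theta_iR_i,\qquad1\le i\le n-1 .
\]

\begin{proof}
Using Lemma \ref{slice}(1) in the first two lines, we have
\begin{align*}
(X-b_i)(\theta_i-\theta_{i-1}y_{i-1})
&=P_i(X)\alpha_i &&\text{by (B)}\\
&=\theta_ip_iq_i+P_i\alpha_{i+1}x_i &&\text{by (A) and (C)}\\
&=\theta_ip_iq_i+(\theta_{i+1}-\theta_iy_i)x_i &&\text{by (B).}
\end{align*}
Add $\theta_ix_{i-1}y_{i-1}-c_i\theta_i-\theta_{i+1}x_i$ to both sides, and
use $b_i+c_i=b_{i+1}$.
\end{proof}

\subsection{Main Lemma}\label{mainlemma}
{\it
\begin{enumerate}
\item[(i)] For every point of $\Lambda$, equation {\rm(D)} holds and the pair
$(X,K)$ satisfies \eqref{flag}.
\item[(ii)] A point of $\Lambda$ is costable if and only if all $\theta_i$ are
injective.
\item[(iii)] The assignment $(x,y,p,q)\mapsto(X,K)$ makes $\Lambda^{cs}$ a
Zariski locally trivial principal $G(V)$-bundle over $\widetilde T'$.
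\end{enumerate}}

\begin{proof}
(i) We have $\Delta_0=0$ and all $R_i=0$. By Lemma \ref{identity} all
$\Delta_i$ vanish, which is (D). Equation (B) gives $K_i\subset K_{i-1}$, and
clearly $K_0=H$ and $K_n=0$.

By (D), the operator $X-b_{i+1}$ sends $\theta_i(V_i)$ into $K_{i+1}$. The
space $C_i$ is spanned by the vectors $P_le=P_l(X)e$ with $e\in D_j$ and
$i\le l<j$, and
\[
(X-b_{i+1})P_le=P_{l+1}(X)e+(b_{l+1}-b_{i+1})P_le .
\]
The first term lies in $C_{l+1}$ if $l+1<j$, and in $\theta_j(V_j)$ if
$l+1=j$, by (C). In both cases it lies in $K_{l+1}\subset K_{i+1}$. The second
term is zero if $l=i$ and lies in $C_{i+1}$ otherwise.

\smallskip
(ii) Suppose that $\theta_iu=0$. By (B) and the direct sum \eqref{division},
$\theta_{i-1}y_{i-1}u=0$ and $\alpha_iu=0$. Taking the $D_i$-component in (A)
gives $q_iu=0$. By (D), $\theta_{i+1}x_iu=0$. So $\bigoplus\ker\theta_i$ is a
subrepresentation in $\ker q$. By \eqref{theta} it contains every other one.

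\smallskip
(iii) Let $(X,K)$ be any point of $\widetilde T'$. For $l\ge i$ we have
$P_lD_{>l}=P_l(X)D_{>l}\subset K_l\subset K_i$. Hence $C_i\subset K_i$, and
\eqref{complement} gives
\begin{equation}\label{splitting}
K_i=W_i\oplus C_i,\qquad\text{where}\quad W_i=K_i\cap H_i .
\end{equation}
The spaces $W_i\simeq K_i/C_i$ form a vector bundle on $\widetilde T'$, of
rank $v_i$ by \eqref{dimension}. Let $\mathcal B$ be the variety of triples
$(X,K,\theta)$, where $(X,K)\in\widetilde T'$ and the $\theta_i:V_i\to W_i$
are isomorphisms. It is a fiber product of frame bundles, hence a Zariski
locally trivial principal $G(V)$-bundle over $\widetilde T'$.

By (i), (ii) and \eqref{dimension}, our construction is an equivariant
morphism $\Lambda^{cs}\to\mathcal B$. To invert it, fix
$(X,K,\theta)\in\mathcal B$ and solve the four equations for the quadruple and
$\alpha$.
\begin{itemize}
\item Since $P_{i-1}D_{\ge i}\subset K_{i-1}$, formula \eqref{division} gives
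\[
W_i\subset K_{i-1}\cap H_i=W_{i-1}\oplus P_{i-1}D_{\ge i}.
\]
So (B) has a unique solution $y_{i-1},\alpha_i$. Here $\alpha_i$ is the
coefficient of $z^{i-1}$ in $\theta_i$.
\item By \eqref{flag} and Lemma \ref{slice}(2),
$P_i(X)D_i\subset K_i\cap H_i=W_i$. So (C) has a unique solution $p_i$.
\item By \eqref{flag} and Lemma \ref{slice}(3),
$(X-b_{i+1})W_i\subset K_{i+1}\cap H_{i+1}=W_{i+1}$. So (D) has a unique
solution $x_i$.
\item Compare the coefficients of $z^i$ in (D). By Lemma \ref{slice}(3), the
$D_{>i}$-component of $\alpha_i$ is $\alpha_{i+1}x_i$. So (A) has a unique
solution $q_i$, namely the $D_i$-component of $\alpha_i$.
\end{itemize}
These solutions are regular on $\mathcal B$, since they are built from $X$,
fixed linear maps, the bundle isomorphisms $\theta_i$ and their inverses.

For this quadruple (A)--(D) all hold. Lemma \ref{identity} gives
$\theta_iR_i=0$, so $R_i=0$ and the quadruple lies in $\Lambda$. Because (A),
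(B), (C) hold, the $\theta$ and $X$ attached to it are the ones we started
with. So it is costable by (ii), and its flag is $K$ by \eqref{splitting}. We
have thus found a morphism $\mathcal B\to\Lambda^{cs}$ which is a right
inverse. It is also a left inverse: a costable quadruple satisfies (A)--(D)
with its own $X$ and $\theta$, and the solutions above are unique.
\end{proof}

\subsection{Example}
Let $n=3$ and $v=d=(1,1)$. Write $D_1=\C f$, $D_2=\C e$, $x=x_1$ and $y=y_1$,
and regard all the maps as scalars. In the basis $e,ze,f$ of $H$,
\[
\theta_1=\begin{pmatrix}q_2x\\0\\q_1\end{pmatrix},\quad
\theta_2=\begin{pmatrix}q_2xy\\q_2\\q_1y\end{pmatrix},\quad
X=\begin{pmatrix}
0&q_2xyp_2&q_2xp_1\\
1&c_1+q_2p_2&0\\
0&q_1yp_2&q_1p_1
\end{pmatrix}.
\]
The flag is $K_1=\C\theta_1\oplus\C ze\supset K_2=\C\theta_2$. On $\Lambda$ we
have $p_1q_1=c_1+xy$ and $p_2q_2=c_2-xy$, and the characteristic polynomial of
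$X$ is $z(z-c_1)(z-c_1-c_2)$.

\section{Proof of the Main Theorem}\label{prooftheorem}

\subsection{The isomorphism $\widetilde\phi$}
A principal bundle is a geometric quotient. So the transposition $\tau$ and
part (iii) of the Main Lemma give
\[
\widetilde\phi:\ \fM(v,d)=\Lambda^s/G(V)\ \simeq\ \Lambda^{cs}/G(V)\
\simeq\ \widetilde T'\ \simeq\ \widetilde T .
\]

\subsection{The isomorphism $\phi$}\label{affine}
The operator $X$ is defined on all of $\Lambda$ and is $G(V)$-invariant, so it
gives a morphism $\fM_0(v,d)\to T'$. By (C) and \eqref{theta},
\begin{equation}\label{formula}
P_j(X)|_{D_j}=\sum_{l=1}^{j}\ \sum_{k\ge l}P_{l-1}\,q_{l\to k}\,p_{j\to l}.
\end{equation}
The sum of the subspaces $P_{l-1}D_k$ is direct. Hence every entry of every
$q_{l\to k}p_{j\to l}$ is the pullback of a regular function on $T'$. By Lemma
\ref{generators} the morphism is a closed embedding.

Composing with $\tau$ on the source and with transposition on the target, we
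get a closed embedding $\phi_0:\fM_0(v,d)\to T_\lambda$. By construction
$\phi_0\mathbf p=\mathbf m\widetilde\phi$. Therefore, by Lemma \ref{image},
\[
\phi_0(\fM_1(v,d))=\mathbf m(\widetilde T)=T_\lambda\cap\overline\OO .
\]
So $\fM_1(v,d)$ is closed, and $\phi_0$ restricts to an isomorphism
$\phi:\fM_1(v,d)\to T_\lambda\cap\overline\OO$.

For $c=0$, transposing \eqref{formula} shows that $\phi_0(x,y,p,q)=J+f$, where
the block $z^{l-1}D_k\to z^{j-1}D_j$ of $f$ is $q_{l\to j}p_{k\to l}$. This
agrees with the formula at the end of \cite[\S7]{MV07}.

\subsection{The embeddings $\psi$ and $\widetilde\psi$}
The variety $T_\lambda\cap\overline\OO=\mathbf m(\widetilde T)$ is closed in
$\{Y\in T_\lambda\mid P(Y)=0\}$. So Proposition \ref{psi} provides both
embeddings and the right square of the diagram. It also gives
$\widetilde\psi(\widetilde T)=\pi^{-1}(\WW_\lambda)$, whence
\[
\psi(T_\lambda\cap\overline\OO)=\pi\widetilde\psi(\widetilde T)
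=\WW_\lambda\cap\pi(\widetilde\fG).
\]
This proves Theorem \ref{main}. \qed

\subsection{The case $c=0$}
By \ref{local} and Proposition \ref{psi}, the image of $\psi$ is now
$L^{<0}G\cdot L_\lambda\cap\overline\GG_\mu$, and the image of
$\widetilde\psi$ is its preimage under $\pi$. This is the diagram of Theorem
\ref{undeformed}.

Suppose that $a_1\ge\dots\ge a_n$, so that $a=\check\mu$. For any point of
$\Lambda$, costable or not, part (i) of the Main Lemma gives
$X^iH\subset K_i$. By \eqref{dimension},
\[
\operatorname{rank}X^i\le v_i+\dim C_i=\sum_{l>i}\check\mu_l,
\qquad 0\le i\le n .
\]
In particular $X^n=0$. By \ref{ranks} it follows that
$\phi_0(\fM_0(v,d))\subset T_\lambda\cap\overline\OO_\mu=\phi_0(\fM_1(v,d))$.
Since $\phi_0$ is a closed embedding, $\fM_0(v,d)=\fM_1(v,d)$. This proves
Theorem \ref{undeformed}. \qed

\begin{thebibliography}{MV22}

\bibitem[BDK]{BDK} R. Bai, A. Dranowski, J. Kamnitzer,
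\emph{Computing fusion products of MV cycles using the Mirkovi\'c--Vybornov
isomorphism}, arXiv:2106.07101.

\bibitem[BF]{BF} A. Braverman, M. Finkelberg,
\emph{Pursuing the double affine Grassmannian I: transversal slices via
instantons on $A_k$-singularities}, Duke Math. J. 152 (2010), 175--206.

\bibitem[CK]{CK} S. Cautis, J. Kamnitzer,
\emph{Categorical geometric symmetric Howe duality},
Selecta Math. 24 (2018), 1593--1631.

\bibitem[H]{H} A. Henderson,
\emph{Involutions on the affine Grassmannian and moduli spaces of principal
bundles}, arXiv:1512.04254.

\bibitem[ILW]{ILW} M. S. Im, C.-J. Lai, A. Wilbert,
\emph{A study of irreducible components of Springer fibers using quiver
varieties}, arXiv:2009.08778.

\bibitem[KP]{KP} H. Kraft, C. Procesi,
\emph{Closures of conjugacy classes of matrices are normal},
Invent. Math. 53 (1979), 227--247.

\bibitem[LP]{LP} L. Le Bruyn, C. Procesi,
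\emph{Semisimple representations of quivers},
Trans. Amer. Math. Soc. 317 (1990), 585--598.

\bibitem[L81]{L81} G. Lusztig,
\emph{Green polynomials and singularities of unipotent classes},
Adv. Math. 42 (1981), 169--178.

\bibitem[L98]{L98} G. Lusztig,
\emph{On quiver varieties}, Adv. Math. 136 (1998), 141--182.

\bibitem[M]{M} A. Maffei,
\emph{Quiver varieties of type A}, Comment. Math. Helv. 80 (2005), 1--27.

\bibitem[MV07]{MV07} I. Mirkovi\'c, M. Vybornov,
\emph{Quiver varieties and Beilinson--Drinfeld Grassmannians of type A},
arXiv:0712.4160.

\bibitem[MV22]{MV22} I. Mirkovi\'c, M. Vybornov, with an appendix by V. Krylov,
\emph{Comparison of quiver varieties, loop Grassmannians and nilpotent cones
in type A}, Adv. Math. 407 (2022), arXiv:1905.01810.

\bibitem[N94]{N94} H. Nakajima,
\emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras},
Duke Math. J. 76 (1994), 365--416.

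\bibitem[N98]{N98} H. Nakajima,
\emph{Quiver varieties and Kac--Moody algebras},
Duke Math. J. 91 (1998), 515--560.

\bibitem[NT]{NT} H. Nakajima, Y. Takayama,
\emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of
affine type A}, Selecta Math. 23 (2017), 2553--2633.

\bibitem[ST]{ST} A. Savage, P. Tingley,
\emph{Quiver grassmannians, quiver varieties and the preprojective algebra},
arXiv:0909.3746.

\bibitem[Sh]{Sh} I. Shipman,
\emph{On representation schemes and Grassmanians of finite dimensional
algebras and a construction of Lusztig}, arXiv:0911.1948.

\bibitem[Z]{Z} X. Zhu,
\emph{An introduction to affine Grassmannians and the geometric Satake
equivalence}, in: Geometry of moduli spaces and representation theory,
IAS/Park City Math. Ser. 24, Amer. Math. Soc., 2017.

\end{thebibliography}

\end{document}
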